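# A direct proof of Fung's theorem on hook and two-row Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fung proved that the components of hook and two-row Springer fibers are iterated bundles, and that the Poincaré polynomials of their pairwise intersections form the Gram matrix of the Kazhdan–Lusztig basis. We give a short elementary proof. For a hook, an intersection is a product of flag bundles over one partial flag variety. For two rows, it is a space of maps from a finite tree to the Bruhat–Tits tree. No prior result on the components of Springer fibers is used.

## 1. The theorem

Let $N$ be a nilpotent endomorphism of $V=\mathbb C^n$ with Jordan type $\lambda$. The Springer fiber $\mathcal B_N$ is the variety of complete flags $F$ with $NF_i\subseteq F_{i-1}$ for all $i$. As in [Fu], a *tableau* is a filling of $\lambda$ by $1,\dots,n$ that decreases along rows and down columns.

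For $F\in\mathcal B_N$, the Jordan type of $N$ on $V/F_i$ loses one box each time $i$ increases. So $\mathcal B_N$ is the disjoint union, over tableaux $A$, of the sets

$$S_A=\{F\in\mathcal B_N:\ \text{for all } i,\ \text{the type of } N \text{ on } V/F_i \text{ is the shape of the entries}>i \text{ of } A\}.$$

Let $M$ be the Kazhdan–Lusztig left cell module of shape $\lambda$ for the Hecke algebra of $S_n$ over $\mathbb Q(t)$. It has a basis $(c_A)$ indexed by tableaux, and the algebra is generated by the elements $C_i=C'_{s_i}=t^{-1}(T_i+1)$. A bilinear form on $M$ is *invariant* if every $C_i$ is self-adjoint. Since $M$ is absolutely irreducible [KL, Theorem 1.4], a nonzero invariant form is nondegenerate and unique up to a scalar.

For a smooth irreducible projective variety $X$, put

$$P(X)=t^{-\dim X}\sum_i \dim H^i(X)\,t^i,\qquad P(\emptyset)=0.$$

As $X$ is smooth, this is also its centered intersection homology Poincaré polynomial.

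**Theorem.** *Suppose that $\lambda$ is a hook or has at most two rows.*

**(a)** *The irreducible components of $\mathcal B_N$ are the closures $K_A=\overline{S_A}$. They are given by the conditions (2) and (5) below.*

**(b)** *Every nonempty $K_A\cap K_B$, including $K_A$ itself, is smooth and irreducible. For a hook, it is a bundle over a partial flag variety whose fiber is a product of complete flag varieties. For two rows, it is a tower of $\mathbb P^1$-bundles. The polynomials $P(K_A\cap K_B)$ are given by (3) and (6).*

**(c)** *The form $g(c_A,c_B)=P(K_A\cap K_B)$ is invariant. Hence, once the Kazhdan–Lusztig inner product is scaled to agree with $g$ on one diagonal entry,*

$$\langle c_A,c_B\rangle=P(K_A\cap K_B)\qquad\text{for all }A,B.$$

Partial flag varieties are towers of Grassmannians. So (b) contains Fung's description by iterated bundles of Grassmannians and flag manifolds.

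### Previous work

The theorem is due to Fung [Fu], except for the bundle structure of two-row intersections, which he conjectured. His proof starts from the Spaltenstein–Vargas theorem on the sets $S_A$ [Sp, Va] and from Vargas's equations for hook components. It analyzes the components by induction over quotient nilpotents. It then obtains (c) from the Decomposition Theorem, after a five-case analysis of dependencies between subspaces in the two-row case.

Stroppel and Webster [SW] put Fung's two-row equations in cup form and proved his conjecture. There are further proofs of the conjecture by Schäfer [Sc] and Xia [Xi]. Both [SW] and [Sc] take Fung's description of the components as input, and Fresse's unified study [Fr] also draws on it. Combined with Westbury's Gram matrix [We], the description of the intersections gives a second route to (c) for two rows. For hooks I know of no earlier proof of (c) other than Fung's.

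For $\lambda=(k,k)$, Fontaine, Kamnitzer and Kuperberg [FKK, §§1.4–1.5] restate the known description of a single component in terms of maps from the tree dual to a cup diagram into the Bruhat–Tits tree. I borrow this viewpoint.

### What is new

The contribution is the proof, which has three simplifications.

1. **Two rows.** We use the tree dual to *two* cup diagrams glued together, with any number of rays. One argument then gives the emptiness criterion, the bundle structure (including Fung's conjecture) and the Poincaré polynomial. The equations for rays are replaced by uniqueness of geodesics in a tree.
2. **Hooks.** One projection replaces the recursion over quotients. Invariance reduces to $[2][d]=[d-1]+[d+1]$. An instance of this identity appears in [Fu] as a numerical example; here it replaces the Decomposition Theorem.
3. **Order of the argument.** We compute the intersections first, and the classification of components follows. We therefore need neither the Spaltenstein–Vargas theorem nor any limiting argument.

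The proof occupies §§2–4. Like Fung's, it uses the classical formulas (1) and (4) for the action of $C_i$ on $M$. For completeness, the appendix derives both from the basic properties of cells.

## 2. Preliminaries

Put $[d]=(t^d-t^{-d})/(t-t^{-1})$ and $[d]!=[1][2]\cdots[d]$, so that $[0]=0$ and $[0]!=1$. The variety of flags in $\mathbb C^m$ with steps $m_1,m_2,\dots$ has $P=[m]!/\prod[m_i]!$. By the Leray–Hirsch theorem, $P$ is multiplicative in flag bundles of vector bundles.

**Lemma 1.** *Suppose we have closed irreducible sets $K_A$ with $S_A\subseteq K_A\subseteq\mathcal B_N$, and $\dim (K_A\cap K_B)<\dim K_A$ for $A\ne B$. Then the $K_A$ are the irreducible components of $\mathcal B_N$, and $K_A=\overline{S_A}$.*

*Proof.* The $K_A$ cover $\mathcal B_N$ and none contains another, so they are the components. The set $K_A\setminus\bigcup_{B\ne A}K_B$ is dense in $K_A$. It meets no $S_B$ with $B\neq A$, so it lies in $S_A$. ∎

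From now on we *define* $K_A$ by explicit conditions, and Lemma 1 will identify it with $\overline{S_A}$.

## 3. Hooks

Let $\lambda=(r,1^m)$. A tableau $A$ is determined by its first-row entries $a_1<\dots<a_r=n$. Put $a_0=0$. We regard $A$ as a division of $\{1,\dots,n\}$ into $r$ nonempty intervals

$$A_j=\{a_{j-1}+1,\dots,a_j\}.$$

The action on $M$ is (see [GM], or the appendix)

$$C_ic_A=\begin{cases}[2]\,c_A&\text{if } i,\ i+1\text{ lie in the same interval},\\ c_{A^-}+c_{A^+}&\text{if } i=a_j.\end{cases}\tag{1}$$

Here $A^\pm$ is obtained by replacing $a_j$ with $a_j\pm1$, and $c_{A^\pm}=0$ if an interval becomes empty.

Write $V=\langle e_1,\dots,e_r\rangle\oplus U$, where $Ne_j=e_{j-1}$, $e_0=0$ and $NU=0$. Put $I_j=\langle e_1,\dots,e_j\rangle$ and define

$$K_A=\{F:\ I_j\subseteq F_{a_j}\subseteq I_j\oplus U\ \text{ for } 0\le j\le r\}.\tag{2}$$

The conditions for $j=0$ and $j=r$ hold for every flag.

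**Step 1: $S_A\subseteq K_A\subseteq \mathcal B_N$.** If $F\in K_A$ and $i\in A_j$, then

$$NF_i\subseteq N(I_j\oplus U)=I_{j-1}\subseteq F_{a_{j-1}}\subseteq F_{i-1},$$

so $F\in\mathcal B_N$.

Now let $F\in S_A$ and $0<j<r$. The map $N^{r-j}$ has image $I_j$, and it vanishes on $V/F_{a_j}$ but not on $V/F_{a_j-1}$. Thus $I_j$ lies in $F_{a_j}$ but not in $F_{a_j-1}$. The space $NF_{a_j}$ is an $N$-stable subspace of the Jordan block $I_r$, so it equals some $I_p$. It lies in $F_{a_j-1}$, so $p<j$. Hence $F_{a_j}\subseteq N^{-1}(I_{j-1})=I_j\oplus U$.

**Step 2: intersections.** We show that

$$P(K_A\cap K_B)=[m]!\,\prod_{j=1}^r[d_j],\qquad d_j=|A_j\cap B_j|.\tag{3}$$

Let $\alpha_j=\min(a_j,b_j)$ and $\beta_j=\max(a_j,b_j)$, so that $d_j=\max(0,\alpha_j-\beta_{j-1})$. By (2), a flag lies in $K_A\cap K_B$ exactly when, for every $j$,

$$F_i=I_j\oplus U_i\quad\text{for }\alpha_j\le i\le\beta_j,\qquad\text{where }U_i=F_i\cap U.$$

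If some $d_j=0$, this forces $I_j\subseteq F_{\alpha_j}\subseteq F_{\beta_{j-1}}\subseteq I_{j-1}\oplus U$, which is impossible. Both sides of (3) then vanish.

Otherwise the ranges $\alpha_j\le i\le\beta_j$ are disjoint. The $U_i$ with $i$ in these ranges form an arbitrary partial flag in $U$ of a fixed type. Its steps are $1$ inside each range, and $d_j-1$ from $\beta_{j-1}$ to $\alpha_j$. The rest of $F$ is an arbitrary complete flag in each $d_j$-dimensional quotient $F_{\alpha_j}/F_{\beta_{j-1}}$.

So $K_A\cap K_B$ is a fiber product of flag bundles over a partial flag variety of $U$, and

$$P(K_A\cap K_B)=\frac{[m]!}{\prod_j[d_j-1]!}\cdot\prod_j[d_j]!\,.$$

This proves (3) and (b). The dimension is $\binom m2-r+\sum d_j$. Since $\sum d_j\le n$, with equality exactly when $A=B$, Lemma 1 gives (a).

**Step 3: invariance.** Fix $i$. It suffices to prove

$$g(C_ic_A,c_B)=[2]\,g(c_A,c_B)\quad\text{whenever } i,\ i+1\text{ lie in one interval }B_l.\tag{$*$}$$

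Indeed, by (1) every vector $C_iy$ is a combination of such $c_B$. So $(*)$ gives $g(C_ix,C_iy)=[2]\,g(x,C_iy)$. The left side is symmetric in $x$ and $y$, so $C_i$ is self-adjoint.

In the first case of (1), $(*)$ is immediate. Let $i=a_j$. Passing from $A$ to $A^\pm$ moves one element of $B_l$ between $A_j$ and $A_{j+1}$. The product in (3) vanishes if an interval becomes empty, so it computes $g(c_{A^\pm},c_B)$ in that case too.

- If $l\in\{j,j+1\}$, only $d_l$ changes. It becomes $d_l-1$ for one of $A^\pm$ and $d_l+1$ for the other. So $(*)$ follows from $[d_l-1]+[d_l+1]=[2][d_l]$.
- Otherwise no factor changes. If $l<j$, then $B_j$ lies to the right of $i+1$, so $d_j=0$. If $l>j+1$, then $B_{j+1}$ lies to the left of $i$, so $d_{j+1}=0$. Both sides of $(*)$ vanish.

This proves the theorem for hooks. ∎

## 4. Two rows

Let $\lambda=(n-k,k)$ and $d=n-2k$.

**Cup diagrams.** Place the points $1,\dots,n$ on a horizontal axis. Read the second-row entries of $A$ as opening brackets and the first-row entries as closing brackets. Join each matched pair $i<j$ by a *cup* $(i,j)$ below the axis. From each of the $d$ unmatched points draw a *ray* downwards. This identifies tableaux with noncrossing diagrams of $k$ cups and $d$ rays.

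The action on $M$ is the Temperley–Lieb action (see [LS, We], or the appendix):

$$C_ic_A=u_ic_A.\tag{4}$$

The operator $u_i$ joins the two strands ending at $i$ and $i+1$ to each other, and then inserts a new cup $(i,i+1)$. A closed loop is replaced by the factor $[2]$. The result is $0$ if two rays were joined.

**Flags as walks.** Let $\mathcal O=\mathbb C[[z]]$. A *lattice* is a free rank-two $\mathcal O$-submodule of $\mathbb C((z))^2$. We use the following textbook fact [Se, Chapter II, §1.1].

> The classes $[L]$ of lattices up to scaling are the vertices of a tree $\mathcal T$. The neighbors of $[L]$ correspond bijectively to the lattices $L'\supset L$ with $\dim L'/L=1$, that is, to the lines in $z^{-1}L/L$. If $L\subseteq L'$ and $L'/L\cong\mathcal O/z^p\oplus\mathcal O/z^q$, then $[L]$ and $[L']$ are at distance $|p-q|$.

Take $L_n=\mathcal O^2$ and $L_0=z^{n-k}\mathcal O\oplus z^k\mathcal O$, and identify $(V,N)$ with $(L_n/L_0,\,z)$. The vertices $v_0=[L_0]$ and $v_n=[L_n]$ are at distance $d$.

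Writing $F_i=L_i/L_0$, a point of $\mathcal B_N$ is a chain of lattices $L_0\subset L_1\subset\dots\subset L_n$ with one-dimensional steps. Put $v_i=[L_i]$. Then *$\mathcal B_N$ is the set of $n$-step walks in $\mathcal T$ from $v_0$ to $v_n$.* Indeed, such a walk lifts uniquely to a chain starting at $L_0$. The last term is a multiple of $L_n$ in which $L_0$ has codimension $n$, so it is $L_n$.

Define

$$K_A=\{F\in\mathcal B_N:\ v_{i-1}=v_j\ \text{ for every cup }(i,j)\text{ of }A\}.\tag{5}$$

With $\delta=(j-i+1)/2$, the condition for a cup says $z^\delta L_j=L_{i-1}$. By a dimension count, this is equivalent to the closed condition $N^\delta F_j\subseteq F_{i-1}$, and also to the usual equation $F_j=N^{-\delta}(F_{i-1})$.

**Step 1: $S_A\subseteq K_A$.** Root $\mathcal T$ at $v_n$. The depth of $v_i$ is the difference of the two Jordan block sizes on $L_n/L_i=V/F_i$. So for $F\in S_A$, the walk steps away from the root at each opening bracket and towards it at each closing bracket.

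For a cup $(i,j)$, the vertices $v_i,\dots,v_{j-1}$ are therefore deeper than $v_{i-1}$, and hence are its descendants. The next vertex $v_j$ has the same depth as $v_{i-1}$. Thus $v_j=v_{i-1}$.

**Step 2: intersections.** In a rectangle, draw $A$ below the axis and the mirror image of $B$ above it, with the rays ending on the bottom and top sides. The picture consists of disjoint curves: $d$ arcs and some number $c$ of circles. We show that

$$P(K_A\cap K_B)=\begin{cases}[2]^c&\text{if every arc runs from top to bottom},\\ 0&\text{otherwise.}\end{cases}\tag{6}$$

Let $\Gamma$ be the dual graph of the picture. It has a vertex for each complementary region, and for each curve an edge joining the regions on its two sides. Every curve separates the rectangle, so $\Gamma$ is a tree, with $d+c$ edges.

The $n$ points cut the axis into *gaps* $0,\dots,n$. Given a walk, write $v_i$ in gap $i$. In either half of the picture, successive gaps on the boundary of a region are the gaps $i-1$ and $j$ just outside a cup $(i,j)$, and every cup arises this way. So the conditions (5) for $A$ and $B$ together say exactly that *gaps in the same region carry the same vertex*. Moreover, two regions are adjacent exactly when they contain consecutive gaps. Writing $R_0$ and $R_n$ for the regions containing gaps $0$ and $n$, we obtain

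$$K_A\cap K_B=\{\text{adjacency-preserving maps }\Gamma\to\mathcal T\text{ with }R_0\mapsto v_0,\ R_n\mapsto v_n\}.$$

The edges on the path from $R_0$ to $R_n$ in $\Gamma$ are the curves that separate the left side of the rectangle from the right. These are the arcs running from top to bottom. If there are fewer than $d$ of them, no such map exists, because $v_0$ and $v_n$ are at distance $d$.

If there are $d$ of them, the path must map onto the unique geodesic from $v_0$ to $v_n$. Add the other $c$ vertices of $\Gamma$ one leaf at a time. The image of each new leaf is an arbitrary neighbor of a vertex already chosen, so it ranges over a $\mathbb P^1$.

Each of these steps is an algebraic $\mathbb P^1$-bundle. To see this, record at each stage the lattices $L_i$ for all gaps in the regions treated so far. The new region contains a gap $i+1$ or $i-1$ next to a treated gap $i$. Choosing its lattice means choosing a line in the rank-two vector bundle $z^{-1}L_i/L_i$ or $L_i/zL_i$, respectively. The other lattices of the new region are its multiples by fixed powers of $z$.

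Thus $K_A\cap K_B$ is a tower of $c$ $\mathbb P^1$-bundles over a point. This proves (6) and (b).

Every circle uses at least one cup of $A$ and one of $B$. So $c\le k$, with equality exactly when $A=B$. Lemma 1 gives (a).

**Step 3: invariance.** By (4) and (6), both $g(C_ic_A,c_B)$ and $g(c_A,C_ic_B)$ are obtained by applying the rule (6) to the same picture: the diagram of $u_i$ inserted between $A$ and the mirror image of $B$. So they are equal. (This is the usual argument for the Temperley–Lieb form [We].)

This proves the theorem for two rows. ∎

## Appendix. The classical formulas (1) and (4)

Let $w_A$ be the permutation that lists the rows of $A$ from top to bottom, each in increasing order. By the Robinson–Schensted description of cells [KL, GM], the $w_A$ form a left cell, and $c_A$ is the image of $C'_{w_A}$ in its module. Other left cells of this shape give the same based module [KL, Theorem 1.4]. The left descent set of $w_A$ is

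$$D(A)=\{i:\ i\text{ lies in a lower row than }i+1\}.$$

We use two general facts from [KL, §2.3]. First, with $\mu$ the symmetrized Kazhdan–Lusztig coefficient,

$$C_ic_A=[2]\,c_A\ \text{ if } i\in D(A),\qquad C_ic_A=\sum_{B:\ i\in D(B)}\mu(w_A,w_B)\,c_B\ \text{ otherwise}.$$

Second, suppose $x<y$ and $s$ is a left descent of $y$ but not of $x$. Then $\mu(x,y)$ is $1$ if $y=sx$, and $0$ otherwise. This gives the following rule.

> (†) If neither of $D(A)$, $D(B)$ contains the other, then $\mu(w_A,w_B)$ is $1$ if $B$ arises from $A$ by swapping two consecutive integers, and $0$ otherwise.

**Hooks.** Here $D(A)$ is the set of entries outside the first row. Distinct tableaux have distinct descent sets of equal size, so (†) always applies. The swaps that move $i=a_j$ out of the first row give exactly $A^-$ and $A^+$. This is (1).

**Two rows.** Here $j\in D(A)$ means that $(j,j+1)$ is a cup. Let $M_j$ be the span of the $c_A$ having this cup. Then:

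1. $C_iM\subseteq M_i$;
2. $C_iC_j=C_jC_i$ for $|i-j|\ge2$;
3. $C_i=u_i$ on $M_j$ for $|i-j|\le1$.

Only property 3 with $j=i\pm1$ needs proof. No tableau has both $i$ and $j$ as descents, so (†) applies to every term of $C_ic_A$ when $j\in D(A)$. A swap that destroys the descent $j$ and creates the descent $i$ must act within the three entries $\{i,i+1\}\cup\{j,j+1\}$. Exactly one swap does so. It changes their row numbers by $(x,2,1)\leftrightarrow(2,1,x)$, which slides the small cup past the neighboring strand. This is also what $u_i$ does.

We show by induction on $k$ that any operators on the span of cup diagrams with properties 1–3 equal the $u_i$. If $k=0$, all the operators are zero. Let $k>0$, so that $M=\sum M_j$, and put

$$Q=\{x\in M:\ C_ix=u_ix\text{ for all }i\}.$$

The space $M_1=C_1M$ is stable under $C_3,\dots,C_{n-1}$. Erasing the cup $(1,2)$ identifies it with the span of diagrams with $k-1$ cups on the points $3,\dots,n$, and properties 1–3 are inherited. The induction hypothesis and property 3 give $M_1\subseteq Q$.

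Now suppose $M_1,\dots,M_{j-1}\subseteq Q$. Sliding the small cup shows that $M_j=u_jM_{j-1}$. Let $x\in M_{j-1}$ and $|i-j|\ge2$. Then $u_ix\in Q$, because it lies in $M_i$ if $i<j$ and in $M_{j-1}$ if $i>j$. Therefore

$$C_iu_jx=C_iC_jx=C_jC_ix=C_ju_ix=u_ju_ix=u_iu_jx.$$

Together with property 3, this gives $M_j\subseteq Q$. Hence $Q=M$, which is (4). ∎
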